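\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathbb{E}}

\title{Stationary Punishments in Large Repeated Matching Markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Liu (2020) shows that in a large repeated matching market, patient hospitals in any non-vanishing quality class can be induced to leave positions unfilled. This paper gives a short and elementary proof of that theorem. I construct one algorithm that lowers the payoff of a chosen hospital, leaves that hospital no profitable block, and gives each of its peers a nearly efficient payoff. It then suffices to aim the algorithm at the most recent deviator. The proof needs no reward phase, no timed punishment and no limit theorem for random markets. It yields explicit constants and extends to all non-vanishing classes at once.
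\end{abstract}

\section{Introduction}

A clearing house that must produce a stable matching cannot send additional residents to a hospital with empty positions (Roth, 1986). Liu (2020) observes that this constraint loosens when hospitals return to the market every year, because future recommendations can depend on present conduct. The main result of that paper, its Theorem 4, concerns large markets with tiered preferences. In any quality class that holds a positive share of the market, hospitals can be made to hire below quota with positive probability. Neither that probability nor the required patience deteriorates as the market grows.

The theorem is not a case of reversion to static stability, since in a large market all stable matchings may be nearly efficient (Lee, 2017). Liu therefore builds a scheme in three parts. A student-proposing serial dictatorship punishes a deviator for a fixed number of periods. A hospital-proposing random serial dictatorship supplies rewards, whose value comes from a theorem of Che and Tercieux (2018). Hospital-specific lotteries follow each punishment, so that the other hospitals are willing to carry it out.

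\paragraph{One Algorithm.} I replace all three parts by one. To keep a student away from the punished hospital, it is enough to place her at \emph{some} hospital that she likes better. Most students have many such hospitals, and I choose the one that values her most. The punishment is then almost costless to the deviator's peers, so it can last until someone else deviates. The analysis consists of two expected counts and one incentive inequality. The only outside result it uses is the stability of deferred acceptance.

\subsection{Related Literature}

First, the model and Theorem \ref{thm:main} are due to Liu (2020), later published as Liu (2023).\footnote{Theorem numbers and comparisons refer to the 2020 preprint. The journal version frames its results in terms of firms' payoffs, and I have not compared its large-market proof with mine.} I also take three ideas from that paper: matching the better and worse classes stably around the class of interest; identifying a deviator from the realized matching; and processing students in the punished hospital's order of preference, which prevents it from blocking and spreads its hires evenly along its list. What I need about these devices is proved below. The new step is the rule for choosing each student's employer, which makes a stationary punishment possible. Liu, Wang and Zhang (2023) study repeated matching with wages, and also use timed punishments followed by firm-specific continuations.

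Second, permanent punishments go back to Friedman (1971), and punishments that depend only on the latest deviator to Abreu (1988). Fudenberg and Maskin (1986) and Abreu, Dutta and Smith (1994) add a phase that compensates the punishers. That phase turns out to be unnecessary here.

Third, giving each student in turn to the remaining hospital that values her most is the greedy heuristic for the random assignment problem (Kurtzberg, 1962). My bound on the peers' payoffs adapts the familiar harmonic-sum analysis of that heuristic.

\section{Example}\label{sec:example}

There are $n$ hospitals with one position each, and $2n$ new students in every period. Students rank hospitals uniformly at random. Hospitals' values for students are independent and uniform on $[0,1]$.

\paragraph{Serial Dictatorship.} To punish $f$, Liu lets $f$'s favorite student choose a hospital, then $f$'s second favorite, and so on. Hospital $f$ is equally likely to get any of its top $n$ students, so it expects about $3/4$. The values of the other hospitals are never consulted, so each expects $1/2$. A hospital would rather receive this punishment than help impose it, which is why compensation is needed afterwards.

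\paragraph{A Modified Rule.} Keep the same order of students. Among the vacant hospitals that a student prefers to $f$, send her to the one that values her most. If there is none, let her choose. Hospital $f$ still hires a student exactly when it is her favorite vacant hospital, and still expects about $3/4$. But a typical student is now placed according to the largest of many uniform values, so the other hospitals' payoffs approach $1$.

\paragraph{Takeaway.} Let the clearing house suspend all hiring with probability $1/8$, and otherwise run the modified rule against a random hospital. Everyone expects about $7/8$. After a deviation, let it run the rule against the latest deviator in every period. That hospital has no profitable block. Any other hospital that deviates gains at most $1$ today and loses about $1/8$ or more in every later period. For any discount factor above $8/9$, no one deviates once $n$ is large.

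\section{Repeated Matching Market}\label{sec:model}

This section restates the large-market model of Liu (2020).

\paragraph{Players.} Market $n$ has a set $\F_n$ of $n$ long-lived hospitals, each with quota $q$ and discount factor $\delta$. Each period brings a new set $\W_n$ of $\lceil\beta nq\rceil$ students, where $\beta>0$. Hospitals are divided into quality classes $\F_n^1,\dots,\F_n^K$, with $|\F_n^k|/n\to x_k$, and students into classes $\W_n^1,\dots,\W_n^L$.

Students find all hospitals acceptable, prefer classes with lower indices, and rank each class uniformly at random. Hospital $f$ values $w\in\W_n^l$ at
\[
u_f(w)=V(C_l,\zeta_{f,w}),
\]
where the shock $\zeta_{f,w}$ is uniform on $[0,1]$. All within-class rankings and all shocks are independent, and are drawn afresh each period. The function $V$ is nonnegative, continuous and strictly increasing, and $V(C_l,0)>V(C_{l'},1)$ whenever $l<l'$. Values add across students, and an empty position is worth zero. I scale utilities so that $V(C_1,1)=1/q$. Stage payoffs then lie in $[0,1]$.

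\paragraph{Stage Game.} A matching $m$ gives the hospitals disjoint sets $m(f)$ of at most $q$ students. Write $m(w)$ for student $w$'s assignment and $u_f(m)$ for $u_f(m(f))$. A set $W$ is \emph{feasible} for $f$ at $m$ if $|W|\le q$ and $f\succ_w m(w)$ for all $w\in W\setminus m(f)$. If $f$ deviates to $W$, it hires $W$ and every other hospital $g$ keeps $m(g)\setminus W$. When $W\ne m(f)$, the outcome reveals the deviator: it is the only hospital that gained a student or, if none did, the only one that lost a student.

Call $f$ \emph{content} at $m$ if no feasible set pays it more than $u_f(m)$. Since values are additive and nonnegative, $f$ is content provided that
\begin{equation}\label{eq:content}
f\succ_w m(w)\quad\Longrightarrow\quad |m(f)|=q\ \text{ and }\ u_f(w')\ge u_f(w)\text{ for all }w'\in m(f).
\end{equation}
By Gale and Shapley (1962), student-proposing deferred acceptance (DA), run on any sets of hospitals and students, produces a matching that satisfies \eqref{eq:content} for all participating $f$ and $w$. In particular, it fills all positions or places all students. Hospitals break ties by a fixed order of the students, so DA treats hospitals symmetrically.

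\paragraph{Self-Enforcing Matching Process.} Each period starts with a public \emph{draw}, consisting of the new preferences and a randomization signal. An \emph{ex post history} lists all past draws and realized matchings, together with the current draw. A \emph{matching process} $\mu$ recommends a matching $\mu(h)$ at each ex post history $h$, and $\mu(f|h)$ denotes the students it gives to $f$. Hospitals evaluate payoff streams by $(1-\delta)\E\sum_{t\ge0}\delta^tu_t$. A \emph{deviation plan} for $f$ selects a set feasible at $\mu(h)$ for every $h$.

The process is \emph{self-enforcing} if, at every ex post history, no student prefers to be unmatched and no deviation plan raises a hospital's continuation payoff. The requirement on students holds automatically, because they accept all hospitals.

\section{Large Market Analysis}

The following is Theorem 4 of Liu (2020).

\begin{theorem}\label{thm:main}
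Let $x_k>0$. There are matching processes $(\mu_n^*)_{n\ge1}$ and constants $\underline\delta\in(0,1)$, $p^*>0$ and $N$ such that, whenever $\underline\delta<\delta<1$ and $n>N$:
\begin{enumerate}
\item $\mu_n^*$ is self-enforcing; and
\item $P(|\mu_n^*(f|h)|<q)\ge p^*$ for every $f\in\F_n^k$ after every on-path past, where the probability is over the current draw that completes $h$.
\end{enumerate}
\end{theorem}

The proof, in Appendix \ref{app:main}, shows that for any $c>\max\{1,\beta/x_k\}$ one may take
\[
p^*=\frac{\min_l\big[V(C_l,1)-V\big(C_l,1-\frac1{4c}\big)\big]}{16\,V(C_1,1)},
\qquad
\underline\delta=\frac1{1+p^*}.
\]
It uses the general form of the rule in Section \ref{sec:example}.

\begin{definition}[Targeted Assignment]\label{def:alg}
Take a class $F$ of hospitals, a pool $R$ of students and a \emph{target} $f\in F$. Let $T=\min\{|R|,q|F|\}$, and let $w_1,\dots,w_T$ be $f$'s $T$ favorite students in $R$, best first. At step $j=1,\dots,T$, let $O_j$ be the set of hospitals in $F$ that still have a vacancy, and let
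\[
A_j=\{g\in O_j: g\succ_{w_j}f\}.
\]
If $A_j\neq\emptyset$, assign $w_j$ to the $g\in A_j$ with the largest shock $\zeta_{g,w_j}$.\footnote{Ties have probability zero and are broken by a fixed order.} Otherwise, assign her to her favorite hospital in $O_j$.
\end{definition}

\noindent\emph{Why the Target Is Hurt.} Each of $w_1,\dots,w_T$ is equally likely to go to any hospital in $F$, so all of these hospitals expect the same mix of student classes. When $T$ is of order $n$, many of these students carry shocks for the target that are bounded away from $1$.

\smallskip
\noindent\emph{Why Its Peers Are Not.} At most steps $A_j$ is large, so the shock of the chosen hospital is close to $1$.

\medskip
Since the process remembers only one name, it can discipline several classes together. Appendix \ref{app:all} records this extension.

\begin{theorem}\label{thm:all}
A single sequence of matching processes satisfies the conclusions of Theorem \ref{thm:main} simultaneously for all classes $k$ with $x_k>0$.
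\end{theorem}

\section{Conclusion}

A large matching market offers many ways to keep a student from one hospital, and some of them are nearly ideal for the others. A clearing house that uses this freedom has no punishers to compensate. It can enforce reduced hiring while keeping track of nothing but the last hospital to disobey.

\section*{References}
{\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Abreu, D. (1988). On the theory of infinitely repeated games with discounting. \emph{Econometrica} 56, 383--396.
\item Abreu, D., P. K. Dutta and L. Smith (1994). The folk theorem for repeated games: A NEU condition. \emph{Econometrica} 62, 939--948.
\item Che, Y.-K. and O. Tercieux (2018). Payoff equivalence of efficient mechanisms in large matching markets. \emph{Theoretical Economics} 13, 239--271.
\item Friedman, J. W. (1971). A non-cooperative equilibrium for supergames. \emph{Review of Economic Studies} 38, 1--12.
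\item Fudenberg, D. and E. Maskin (1986). The folk theorem in repeated games with discounting or with incomplete information. \emph{Econometrica} 54, 533--554.
\item Gale, D. and L. S. Shapley (1962). College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 9--15.
\item Kurtzberg, J. M. (1962). On approximation methods for the assignment problem. \emph{Journal of the ACM} 9, 419--439.
\item Lee, S. (2017). Incentive compatibility of large centralized matching markets. \emph{Review of Economic Studies} 84, 444--463.
\item Liu, C. (2020). Stability in repeated matching markets. arXiv:2007.03794.
\item Liu, C. (2023). Stability in repeated matching markets. \emph{Theoretical Economics} 18, 1711--1757.
\item Liu, C., Z. Wang and H. Zhang (2023). Self-enforced job matching. arXiv:2308.13899.
\item Roth, A. E. (1986). On the allocation of residents to rural hospitals: A general property of two-sided matching markets. \emph{Econometrica} 54, 425--427.
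\end{list}}

\appendix
\section{Appendix}

\subsection{Proof of Theorem \ref{thm:main}}\label{app:main}

Write $F=\F_n^k$ and $s=|F|$. Fix $c>\max\{1,\beta/x_k\}$ and set
\[
\eta=\frac1{4c},\qquad d=\min_l\,[V(C_l,1)-V(C_l,1-\eta)],\qquad p=\frac{qd}{16}\in\Big(0,\frac1{16}\Big].
\]
By continuity, there is $\theta\in(0,1)$ with $V(C_l,1)-V(C_l,1-\theta)\le p/(2q)$ for all $l$. Since $s/n\to x_k>0$, there is $N$ such that for all $n>N$,
\begin{equation}\label{eq:N}
|\W_n|\le cqs,\qquad \frac1s\le p,\qquad \frac{1+\ln(qs)}{\theta}\le\frac{sp}2.
\end{equation}
I prove the theorem with $p^*=p$ and $\underline\delta=1/(1+p)$. Fix $n>N$; for smaller $n$ the process is arbitrary.

\subsubsection{The Submarket}\label{app:sub}

Every recommendation is built in three rounds.
\begin{enumerate}
\item The hospitals in classes better than $F$ hire by DA. Call the remaining pool $R$.
\item The hospitals in $F$ hire from $R$, by a rule specified below.
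\item The hospitals in worse classes hire by DA from the students still unmatched.
\end{enumerate}
A student hired in one round does not want to move to a hospital of a later round. So a student who prefers a hospital to her final assignment took part in that hospital's round, and preferred it to her outcome there. It is therefore enough to check \eqref{eq:content} within each round. In particular, \emph{every hospital outside $F$ is always content}. Note also that $|R|$ is deterministic, and that $R$ is independent of the students' rankings of $F$ and of the shocks of hospitals in $F$.

If $|R|<qs/2$, use DA in round 2 at every history. All hospitals are content and recommendations ignore the past, so the process is self-enforcing. Fewer than half of the hospitals in $F$ can be full, so by symmetry each has a vacancy with probability at least $1/2\ge p$. From now on, assume $|R|\ge qs/2$.

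\subsubsection{Punishment for Deviation}

Let $m^f$ be the recommendation obtained when round 2 uses Definition \ref{def:alg} with target $f$. Thus $qs/2\le T\le qs$. For $w\in\W_n^l$, let $\bar u(w)=V(C_l,1)\le1/q$, and define
\[
B=\frac1s\,\E\sum_{j=1}^T\bar u(w_j).
\]
Because the values of different student classes do not overlap, this sum consists of the $T$ largest values of $\bar u$ on $R$. Hence $B$ does not depend on the target.

\begin{lemma}\label{lem:main}
For all distinct $f,g\in F$:
\begin{enumerate}
\item[(i)] $f$ is content at $m^f$ for every draw;
\item[(ii)] $\E\,u_f(m^f)\le B-4p$;
\item[(iii)] $\E\,u_g(m^f)\ge B-p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) While $f$ has a vacancy, each student goes to $f$ or to a hospital she prefers to $f$. Students in $R$ are left over only when all of $F$ is full. So if $w\in R$ prefers $f$ to her assignment, then $f$ was filled by students who precede $w$ on its list. This is \eqref{eq:content}.

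For the other two parts, condition on $R$ and on $f$'s shocks. This fixes $w_1,\dots,w_T$. Given $O_j$, step $j$ uses only $w_j$'s ranking of $F$ and her shocks at the hospitals in $F\setminus\{f\}$. These variables are still independent and uniform, and they are independent of all earlier steps.

(ii) Given the earlier steps, $w_j$'s employer is uniform on $O_j$. Indeed, if $f\in O_j$, she goes to $f$ exactly when it is her favorite in $O_j$, which has probability $1/|O_j|$; and in all cases the members of $O_j\setminus\{f\}$ are treated symmetrically. A sequence of uniform choices among hospitals with vacancies has a law that is invariant under permutations of $F$. So each $w_j$ goes to $f$ with probability $1/s$, and removing the conditioning gives
\[
\E\,u_f(m^f)=\frac1s\,\E\sum_{j=1}^Tu_f(w_j).
\]
The expected number of students in the whole market with $\zeta_{f,w}>1-\eta$ is $\eta|\W_n|\le qs/4$. Hence, in expectation, at least $T-qs/4\ge qs/4$ of the $w_j$ have $\zeta_{f,w_j}\le1-\eta$. These students satisfy $u_f(w_j)\le\bar u(w_j)-d$, and the rest satisfy $u_f(w_j)\le\bar u(w_j)$. Therefore $\E\,u_f(m^f)\le B-qd/4=B-4p$.

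(iii) Call step $j$ \emph{bad} if no hospital in $A_j$ has a shock above $1-\theta$ for $w_j$. Condition on the earlier steps and let $b=|O_j\cup\{f\}|$. There are $qs-j+1$ vacant positions, so $b\ge(qs-j+1)/q$. The rank of $f$ among these $b$ hospitals is uniform, so $|A_j|$ is uniform on $\{0,\dots,b-1\}$. The step is thus bad with probability
\[
\frac1b\sum_{i=0}^{b-1}(1-\theta)^i\le\frac1{\theta b}\le\frac q{\theta(qs-j+1)}.
\]
Summing over $j$, the expected number of bad steps is at most $q(1+\ln(qs))/\theta$.

A step that is not bad gives some hospital other than $f$ at least $\bar u(w_j)-p/(2q)$. A bad step gives those hospitals at least $0\ge\bar u(w_j)-1/q$. By \eqref{eq:N} and $T\le qs$,
\[
\sum_{g\in F\setminus\{f\}}\E\,u_g(m^f)\ \ge\ sB-\frac{Tp}{2q}-\frac{1+\ln(qs)}\theta\ \ge\ s(B-p).
\]
The $s-1$ terms on the left are nonnegative and, by symmetry, equal. So each is at least $B-p$.
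\end{proof}

\subsubsection{The Matching Process}\label{app:process}

The process $\mu_n^*$ has a state $\sigma\in\{0\}\cup F$, initially $0$.
\begin{itemize}
\item In state $0$, with probability $p$, round 2 uses DA with quotas lowered to $q-1$.\footnote{Any lower cap works equally well, since the proof uses only that the resulting payoffs are nonnegative.} Otherwise the process recommends $m^f$ for a uniformly random $f\in F$.
\item In state $f\in F$, the process recommends $m^f$.
\item If the realized matching reveals a deviation by $g\in F$, the state becomes $g$. After any other outcome it stays the same.
\end{itemize}
On path the state is always $0$, so part 2 of the theorem holds.

Let $v_g(\sigma)$ be hospital $g$'s expected stage payoff in state $\sigma$. Compliance leaves the state unchanged, so this is also $g$'s continuation payoff before the draw. For $g\in F$, Lemma \ref{lem:main} gives $v_g(g)\le B-4p$, and $v_g(f)\ge B-p$ for all $f\in F\setminus\{g\}$. State $0$ selects some $m^f$ with $f\ne g$ with probability at least $1-p-1/s\ge1-2p$, independently of preferences. As payoffs lie in $[0,1]$, it follows that $v_g(0)\ge B-3p$. Thus
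\begin{equation}\label{eq:gap}
v_g(\sigma)-v_g(g)\ge p\qquad\text{for all }g\in F\text{ and }\sigma\ne g.
\end{equation}

Now take any ex post history, with state $\sigma$ and recommendation $m$. Let any hospital $g$ choose a feasible set $W$, and let $\sigma'$ be the next state. I claim that
\begin{equation}\label{eq:ic}
(1-\delta)u_g(W)+\delta v_g(\sigma')\ \le\ (1-\delta)u_g(m)+\delta v_g(\sigma).
\end{equation}
If $W=m(g)$, the two sides agree. If $g\notin F$ or $g=\sigma$, then $g$ is content and $\sigma'=\sigma$. In the remaining case $\sigma'=g\ne\sigma$. Then the current gain is at most $1-\delta$, while by \eqref{eq:gap} the future loss is at least $\delta p$, which exceeds $1-\delta$ because $\delta>1/(1+p)$. This proves \eqref{eq:ic}.

By backward induction on \eqref{eq:ic}, following a deviation plan for $t$ periods and complying afterwards is no better than complying throughout. Following the plan forever adds at most $\delta^t$ to that payoff. Letting $t\to\infty$ shows that no plan is profitable at any ex post history, so $\mu_n^*$ is self-enforcing. \qed

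\subsection{Proof of Theorem \ref{thm:all}}\label{app:all}

Choose $c$, and then $p$, $\theta$ and $N$, to work for every class with $x_k>0$. Fix $n>N$. Call class $k$ \emph{active} if $x_k>0$ and
\[
|\W_n|-q\sum_{i<k}|\F_n^i|\ \ge\ q|\F_n^k|/2.
\]
The state is the latest deviator from an active class, or $0$ if there has been none. Classes hire in the order $1,\dots,K$ from the students still unmatched, and inactive classes always use DA. In a \emph{regular} period, each active class uses Definition \ref{def:alg}. Its target is the hospital named by the state if that hospital belongs to the class, and is drawn uniformly and independently otherwise. All periods are regular, except that in state $0$, with probability $p$, every active class instead uses DA with quota $q-1$.

As in Appendix \ref{app:sub}, hospitals in inactive classes are content, and the pool of each class is independent of the rankings and shocks that concern that class. In a regular period, each class fills its positions or exhausts its pool. It also never hires a student while leaving one of higher quality in the pool: this holds by construction for Definition \ref{def:alg}, and by \eqref{eq:content} for DA. So the number of students of each quality in each pool is the same in all regular periods.

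The proof of Lemma \ref{lem:main} therefore applies to each active class $k$, with a benchmark $B_k$ that does not depend on the state. For $g$ in that class, $g$ is content in state $g$ and $v_g(g)\le B_k-4p$. In any other state, with probability at least $1-2p$ the period is regular and $g$ is not a target, so $v_g(\sigma)\ge B_k-3p$. This gives \eqref{eq:gap} for every hospital in an active class, and self-enforcement follows as in Appendix \ref{app:process}.

On path, a hospital in an active class has a vacancy with probability at least $p$. An inactive class with $x_k>0$ fills fewer than half of its positions in a regular period. By symmetry, each of its hospitals has a vacancy with probability at least $(1-p)/2\ge p$. \qed

\end{document}
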